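\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Targets}{\mathcal{T}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Polynomial Time Approximation Scheme for Nested Polytopes\\
  in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Given two convex polytopes in $\RR^3$, one inside the other, we show
  how to compute in polynomial time a convex polytope between them
  whose number of vertices, or of facets, is within a factor of
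  $1+\eps$ of the minimum. The problem is NP-hard, and only constant
  factor approximations were known. Our algorithm, like that of
  Har-Peled \cite{Har14}, relies on planar separators, but in a setting where the objects
  range over a continuum. It also finds a polytope with nearly the
  fewest vertices within a given Hausdorff distance of a given
  polytope. Neither the containments nor the distance bound are
  relaxed. In every dimension above three, we show that the problem has
  no such scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

Let $P \subseteq Q$ be two full-dimensional convex polytopes in $\RR^d$,
with rational vertices. A convex polytope $R$ is \emphi{nested} between
them if $P \subseteq R \subseteq Q$. The \emphi{nested polytope problem}
asks for a nested polytope with the fewest vertices. We denote this
number by $\opt$. Asking for the fewest facets is equivalent, by
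polarity.

This is the basic formulation of convex shape simplification: $P$ is the
shape, and $Q$ is the tolerance zone around it. Classical results bound
the size of the simplification in the worst case \cite{Dud74}, while
here one competes with the best simplification of the given input. The
problem is also equivalent to computing the restricted nonnegative rank
of a matrix of rank $d+1$ \cite{GG12,CKM+16}.

\paragraph{Known algorithms.}
In the plane, the problem can be solved exactly in polynomial time
\cite{ABO+89}. In three dimensions it is NP-hard \cite{DJ90,DG97}.
Mitchell and Suri \cite{MS95} reduced it to set cover, and obtained a
logarithmic approximation. Clarkson \cite{Cla93} improved the factor to
$O(\log \opt)$ in any fixed dimension, and Br\"onnimann and Goodrich
\cite{BG95} obtained a constant factor in $\RR^3$.

\paragraph{The barrier at three.}
These algorithms first make the problem finite. Push the vertices of the
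optimal solution out to the boundary of $Q$, and replace each of them by
three vertices of $Q$ whose convex hull contains it. What remains is a
hitting set problem for halfspaces in $\RR^3$, for which Mustafa and Ray
\cite{MR10} later gave a \textsf{PTAS} (polynomial time approximation
scheme). Together these results imply a $(3+\eps)$-approximation, and we
know of nothing better.

The factor three is inherent in this reduction. Let $Q$ be obtained by
slightly truncating all $k$ vertices of a simple polytope, and let $P$
be the convex hull of the centroids of the $k$ new triangles. Then
$\opt \leq k$, while a solution made of vertices of $Q$ needs all $3k$
of them. It is not clear what other points to try. Already in $\RR^3$,
an optimal solution may need irrational coordinates \cite{CKM+16}. When
the dimension is part of the input, the problem is complete for the
existential theory of the reals \cite{DHM19}.

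\paragraph{Separating the optimal solution.}
Har-Peled \cite{Har14}, extending work of Adamaszek and Wiese
\cite{AW13}, gave a quasi-polynomial time approximation scheme for
independent sets of polygons of arbitrary complexity. He derives a
planar map from the unknown optimal solution, cuts it using the planar
separator theorem, and pays for the few objects that are cut. The
resulting pieces may be arbitrarily complicated, but they have short
encodings, so they can be listed without knowing the solution. Related
arguments were applied to weighted set cover \cite{MRR15}, and to convex
decomposition and surface approximation \cite{BBV15}. For surface
approximation, where the vertices are free to move, a constant factor
was again lost in making the problem finite.

\paragraph{Our results.}
To break the barrier, we too cut the optimal solution by planar
separators. For us, the unbounded complexity
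lies in the coordinates of the optimal solution. The steps are as
follows.

\begin{compactenum}[\quad(A)]
  \item \textbf{Pocket decomposition.}
  Any finite set in $\RR^3$ can be broken into \emph{pockets} of
  constant size, which interact only through a small set of guard
  points. In particular, a polytope with $k$ vertices is a union of
  constant size polytopes that have at most $(1+\eps)k$ vertices in
  total. Pockets loosely resemble the corridors of \cite{Har14}. Since
  the graph of a polytope is already a planar map, we do not need the
  random sampling used there.

  \item \textbf{A nearly lossless candidate set.}
  We encode a piece of the optimal solution by the set of vertices of
  $P$ that it contains. Only polynomially many such sets occur, and a
  representative piece can be computed for each. This yields a
  polynomial size set of points, of bounded algebraic degree, that
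  contains a $(1+\eps)$-approximate solution.

  \item \textbf{\textsf{PTAS} for nested polytopes.}
  Local search \cite{MR10,CH12} on the candidate set gives a
  $(1+\eps)$-approximation, for vertices or for facets, in
  $(n/\eps)^{O(1/\eps^6)}$ time, where $n$ is the bit length of the
  input. The same holds for the fewest vertices within a given
  Hausdorff distance of a polytope.

  \item \textbf{Extensions.}
  Using $(1+\eps)k$ vertices, we can enclose as much weight of a given
  point set, or as much volume, as the best polytope with $k$ vertices
  inside $Q$. We also get a \textsf{PTAS} for the number of facets when
  the outer body is curved.

  \item \textbf{Hardness in higher dimensions.}
  For every fixed $d \geq 4$, it is NP-hard to approximate $\opt$ within
  some constant larger than one.
\end{compactenum}

\smallskip
Thus, unless $\mathrm{P}=\mathrm{NP}$, the nested polytope problem has a
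\textsf{PTAS} exactly when $d \leq 3$.

\paragraph{Paper organization.}
Section~\ref{sec:pockets} constructs the pocket decomposition, and
Section~\ref{sec:candidates} uses it to build the candidate set. The
\textsf{PTAS} is in Section~\ref{sec:ptas}, and its extensions are in
Section~\ref{sec:ext}. Section~\ref{sec:hard} proves the hardness
result, and Section~\ref{sec:conclusions} lists some open questions.

\section{Decomposing a point set into pockets}
\label{sec:pockets}

\subsection{Pockets}

A \emphi{halfspace} is a set $\{x \in \RR^3 \mid f(x) > 0\}$, where $f$
is an affine function. So halfspaces are open, and $\RR^3$ counts as
one. A halfspace \emphi{avoids} a set if it is disjoint from it. For a
finite set $X$, we use two facts without further comment. First, a
halfspace that meets $\conv X$ meets $X$. Second, if a compact convex
set $T$ is disjoint from $\conv X$, then some halfspace contains $T$ and
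avoids $X$. We make no general position assumption.

\begin{defn}
  Let $W \subseteq \RR^3$ be finite. A pair $(S,G)$ of disjoint subsets
  of $W$ is a \emphi{pocket} of $W$ if every halfspace $H$ that avoids
  $G$ and meets $S$ satisfies $H \cap W \subseteq S$. The points of $G$
  are the \emphi{guards} of the pocket.
\end{defn}

\begin{lemma}
  \label{lem:sweep}
  Let $(S,G)$ be a pocket of $W$, and let $H$ be a halfspace that avoids
  $G$ and meets $S$.
  \begin{compactenum}[\quad(A)]
    \item If a halfspace $H'$ avoids $G$, and
    $H \cap H' \cap \conv W \neq \emptyset$, then $H'$ meets $S$.
    Consequently, $H' \cap W \subseteq S$.
    \item For every $X \subseteq W$, we have
    $H \cap \conv X \subseteq \conv\bigl((X \cap S) \cup G\bigr)$.
  \end{compactenum}
\end{lemma}

\begin{proof}
  (A) Write $H = \{f > 0\}$ and $H' = \{f' > 0\}$. For
  $\lambda \in [0,1]$, let $H_\lambda = \{(1-\lambda) f + \lambda f' >
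  0\}$. Every $H_\lambda$ avoids $G$. It also contains $H \cap H'$, and
  therefore meets $W$. Consider the values of $\lambda$ for which
  $H_\lambda$ meets $S$, and those for which it meets $W \setminus S$.
  These two sets are open in $[0,1]$, and they cover it. They are
  disjoint, since $(S,G)$ is a pocket. The first contains $0$, so by
  connectivity it contains $1$.

  (B) Suppose that $p \in H \cap \conv X$ is not in
  $\conv((X \cap S) \cup G)$. Let $H'$ be a halfspace that contains $p$
  and avoids $(X \cap S) \cup G$. By (A), $H' \cap W \subseteq S$. So
  $H'$ avoids all of $X$, which contradicts $p \in \conv X$.
\end{proof}

\subsection{Pocket decomposition}

We use the planar separator theorem in the following iterated form.

\begin{theorem}[Frederickson \cite{Fre87}]
  \label{thm:division}
  There is a constant $c \geq 1$ with the following property. For every
  planar graph with vertex set $V$, and every integer $q \geq c$, one
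  can cover $V$ by nonempty subsets $V_1, V_2, \ldots$, called regions,
  such that:
  \begin{compactenum}[\quad(i)]
    \item every region has at most $q^2$ vertices,
    \item every edge has both its endpoints in some region, and
    \item $\sum_j |V_j \cap B_0| \leq c|V|/q$, where $B_0$ is the set of
    vertices that lie in more than one region.
  \end{compactenum}
\end{theorem}

\begin{lemma}
  \label{lem:decomp}
  For every $\delta \in (0,1)$ there is an integer
  $\beta = O(1/\delta^3)$, such that every nonempty finite set
  $W \subseteq \RR^3$ has pockets $(S_1,G_1), \ldots, (S_m,G_m)$ with
  the following properties.
  \begin{compactenum}[\quad(A)]
    \item The sets $S_1, \ldots, S_m$ and $B = \bigcup_i G_i$ are
    pairwise disjoint, and their union is $W$.
    \item $1 \leq |S_i| + |G_i| \leq \beta$ for every $i$.
    \item $\sum_i |G_i| \leq \delta |W|$.
    \item For every $X \subseteq W$, we have
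    $\conv X \subseteq \bigcup_i \conv\bigl((X \cap S_i) \cup G_i\bigr)$.
  \end{compactenum}
\end{lemma}

\begin{proof}
  Set $q = \lceil (9c+12)/\delta \rceil$ and $\beta = q^3 + q^2$. Let
  $V$ be the vertex set of the polytope $\conv W$. Its graph is planar,
  so we can apply Theorem~\ref{thm:division} to it. Let
  $M_j = V_j \cap B_0$ and $I_j = V_j \setminus B_0$. All the neighbors
  of a vertex of $I_j$ are in $V_j$.

  The vertices in a halfspace $\{f > 0\}$ induce a connected subgraph.
  Indeed, from any vertex there is a path, along which $f$ increases, to
  the face where $f$ is maximized, and the graph of this face is
  connected. A connected set of vertices that meets $I_j$ and avoids
  $M_j$ lies in $I_j$. Hence $(I_j,M_j)$ is a pocket of $V$.

  We next extend these pockets to $W$. Let $\mathcal{H}_j$ be the family
  of halfspaces that avoid $M_j$ and meet $I_j$. Let $U_j$ be the set of
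  points of $W$ that lie in some halfspace of $\mathcal{H}_j$. Every
  vertex can be cut off from the other vertices by a halfspace, so
  $U_j \cap V = I_j$. Lemma~\ref{lem:sweep}(A), applied to the pocket
  $(I_j,M_j)$ of $V$, shows that
  \begin{equation}
    \label{eq:closed}
    \text{every halfspace that avoids $M_j$ and meets $U_j$ belongs to
      $\mathcal{H}_j$.}
  \end{equation}
  Thus $(U_j,M_j)$ is a pocket of $W$. The sets $U_j$ are also pairwise
  disjoint. To see this, let $H \in \mathcal{H}_i$ and $j \neq i$. Since
  $H \cap V \subseteq I_i$, the halfspace $H$ avoids both $M_j$ and
  $I_j$. By \eqref{eq:closed}, it avoids $U_j$.

  Call the $j$th region \emph{heavy} if $|U_j| > q^3$, and \emph{light}
  otherwise. Let $B$ be the union of $B_0$ and the sets $I_j$ of the
  heavy regions. There are at most $|W|/q^3$ heavy regions, so
  $|B| \leq (c+1)|W|/q$. The pockets of the first kind in our
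  decomposition are the pairs $(U_j,M_j)$ of the light regions. Observe
  that
  \begin{equation}
    \label{eq:outside}
    \text{every $p \in \conv W \setminus \conv B$ lies in a halfspace of
      $\mathcal{H}_j$, for some light $j$.}
  \end{equation}
  Indeed, a halfspace that contains $p$ and avoids $B$ contains a vertex
  of $V \setminus B$. This vertex is in $I_j$ for a light $j$, and
  $M_j \subseteq B$.

  Let $D$ be the set of points of $W$ that are neither in $B$ nor in a
  light $U_j$. By \eqref{eq:outside}, $D \subseteq \conv B$. Cover
  $\conv B$ by at most $2|B|$ simplices with vertices in $B$. (In the
  three-dimensional case, triangulate the boundary and cone from one
  vertex. In lower dimensions $|B|$ simplices suffice.) As
  $B \subseteq V$ is in convex position, every point of $B$ is a vertex
  of one of these simplices.

  Assign every point of $D$ to one simplex that contains it. Split the
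  points assigned to a simplex into groups of size exactly $q^3$, and
  one smaller group, which may be empty. Each group, with the vertices
  of its simplex as guards, is a pocket, since no halfspace meets the
  group and avoids these guards. These are the pockets of the second
  kind. There are at most $2|B| + |W|/q^3$ of them.

  Properties (A) and (B) hold by construction. The total number of
  guards, with multiplicity, is at most
  \[
    \frac{c|W|}{q} + 4\left( \frac{2(c+1)|W|}{q} + \frac{|W|}{q^3}
    \right) \leq \frac{(9c+12)|W|}{q} \leq \delta|W|,
  \]
  which is (C). For (D), let $p \in \conv X$. If $p \in \conv B$, then
  $p$ is in the convex hull of the guards of a pocket of the second
  kind. Otherwise, apply \eqref{eq:outside} and
  Lemma~\ref{lem:sweep}(B).
\end{proof}

For the rest of the paper, fix $\eps \in (0,1]$, set $\delta = \eps/20$,
and let $\beta = O(1/\eps^3)$ be given by Lemma~\ref{lem:decomp}. We
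refer to the pockets provided by this lemma as the \emphi{pocket
decomposition} of $W$.

\section{Canonical pieces and the candidate set}
\label{sec:candidates}

\subsection{A more general problem}

A subset of $\RR^3$ is \emphi{tame} if it is given by a first-order
formula over the reals that has a bounded number of variables, and whose
polynomials have integer coefficients and bounded degree. The number of
polynomials is not restricted. Rational polytopes are tame. So is the
set $K_\mu$ of points within Euclidean distance $\mu$ of a rational
polytope $K$, for rational $\mu$.

\begin{defn}
  An instance of \emphi{hull stabbing} consists of a tame set
  $Q \subseteq \RR^3$, and a nonempty finite family $\Targets$ of tame
  compact convex sets, called \emphi{targets}. A finite set $X$
  \emphi{stabs} a set $T$ if $\conv X$ meets $T$. It is \emphi{feasible}
  if $X \subseteq Q$ and $X$ stabs every target. The goal is to find a
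  smallest feasible set. We denote the bit length of the instance by
  $n$.
\end{defn}

The nested polytope problem is the case where the targets are the
vertices of $P$. Hausdorff approximation is another special case. The
distance to a convex set is a convex function. Hence $\conv X$ is within
Hausdorff distance $\mu$ of a polytope $K$ if and only if
$X \subseteq K_\mu$, and $X$ stabs the closed ball of radius $\mu$
around every vertex of $K$. To require $\conv X \subseteq K$ as well,
replace $K_\mu$ by $K$. To require $K \subseteq \conv X$, replace the
balls by their centers.

\subsection{Listing the pieces}

We need two standard algorithms from real algebraic geometry.

\begin{theorem}[{\cite[Chapters 13 and 14]{BPR06}}]
  \label{thm:algebra}
  \leavevmode
  \begin{compactenum}[\quad(A)]
    \item A first-order formula over the reals, with integer
    coefficients and a fixed number of variables, can be converted into
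    an equivalent quantifier-free formula, in time polynomial in its
    length and its degree. The degree of the output is bounded in terms
    of the degree of the input and the number of variables.
    \item Consider $s \geq 2$ polynomials in $\ell$ variables, of
    bounded degree, with integer coefficients of at most $\tau$ bits. In
    $(s\tau)^{O(\ell)}$ time, one can compute a finite subset of
    $\RR^\ell$ on which these polynomials attain every sign vector that
    they attain on $\RR^\ell$. The coordinates of each point are given
    as rational functions of one real algebraic number, and all the
    degrees involved are $2^{O(\ell)}$.
  \end{compactenum}
\end{theorem}

\begin{lemma}
  \label{lem:reps}
  In $(\beta n)^{O(\beta)}$ time, one can compute a finite set
  $Z \subseteq Q$ with the following property. For every $X \subseteq Q$
  with $|X| \leq \beta$, there is a set $X' \subseteq Z$ with
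  $|X'| \leq |X|$ that stabs exactly the same targets. Afterwards, one
  can decide whether a given subset of $Z$ stabs a given target in
  $(n|Z|)^{O(1)}$ time.
\end{lemma}

\begin{proof}
  Using Theorem~\ref{thm:algebra}(A), compute a quantifier-free formula
  $\Psi(x)$ for $x \in Q$. For each target $T$, compute also a
  quantifier-free formula $\Phi_T(x_1,x_2,x_3,x_4)$ which states that
  these four points stab $T$. These formulas have bounded degree, and
  total length $n^{O(1)}$.

  Fix $\ell \leq \beta$, and view a sequence $x_1, \ldots, x_\ell$ of
  points as one point of $\RR^{3\ell}$. Collect the polynomials of
  $\Psi(x_i)$, for all $i$, and of
  $\Phi_T(x_{i_1},x_{i_2},x_{i_3},x_{i_4})$, for all $T$ and all choices
  of four indices, with repetitions allowed. Their signs determine
  whether all the $x_i$ are in $Q$. By Carath\'eodory's theorem, they
  also determine which targets are stabbed. Apply
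  Theorem~\ref{thm:algebra}(B), and keep the sequences that lie in $Q$.
  Let $Z$ be the set of all points that appear in them, over all
  $\ell \leq \beta$. For $X'$, take the points of the computed sequence
  that has the same sign vector as $X$.

  Finally, remove duplicates from $Z$, and tabulate every $\Phi_T$ on
  all quadruples of points of $Z$. Each of these tests involves at most
  four algebraic numbers. It is thus a sentence with a bounded number of
  variables, and Theorem~\ref{thm:algebra}(A) decides it within the
  stated time. A subset of $Z$ stabs $T$ if and only if one of its
  quadruples does, which is checked by table lookup.
\end{proof}

We refer to $Z$ as the \emphi{candidate set}. It was built for sets of
constant size, but it serves sets of any size.

\begin{lemma}
  \label{lem:candidates}
  For every finite $X \subseteq Q$, there is a set $X' \subseteq Z$ with
  $|X'| \leq (1+\delta)|X|$ that stabs every target stabbed by $X$.
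\end{lemma}

\begin{proof}
  Take the pocket decomposition of $X$, and let $X_i = S_i \cup G_i$. By
  Lemma~\ref{lem:decomp}, each $X_i$ has at most $\beta$ points,
  $\sum_i |X_i| \leq (1+\delta)|X|$, and
  $\conv X \subseteq \bigcup_i \conv X_i$. Hence every target stabbed by
  $X$ is stabbed by a single $X_i$. Replace each $X_i$ by the set $X_i'$
  of Lemma~\ref{lem:reps}, and let $X' = \bigcup_i X_i'$.
\end{proof}

A guard shared by several pieces is replaced separately in each of them.
Its copies need not agree, so no algebraic constraint passes from one
piece to the next. This is why the degrees stay bounded.

\section{\textsf{PTAS} for nested polytopes}
\label{sec:ptas}

It remains to search among the subsets of $Z$. A set stabs a target if
and only if it meets every halfspace that contains the target, so one
could now invoke the analysis of Mustafa and Ray \cite{MR10}. We derive
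it from the pocket decomposition instead, following the outline of
\cite{MR10,CH12}, because Section~\ref{sec:ext} needs a stronger form.

\subsection{Structural lemma about exchanges}

Let $L$ and $O$ be finite sets, and take the pocket decomposition of
$W = L \cup O$. For a set $J \subseteq \{1, \ldots, m\}$, the result of
\emphi{exchanging} the pockets of $J$ is
\[
  L_J = \Bigl( L \setminus \bigcup_{i \in J} S_i \Bigr) \cup
  \bigcup_{i \in J} \bigl( (O \cap S_i) \cup G_i \bigr).
\]
The exchange removes at most $\beta|J|$ points from $L$, and adds at
most $\beta|J|$ points. Let
$s_i = |O \cap S_i| + |G_i| - |L \cap S_i|$. Then $|s_i| \leq \beta$,
and
\begin{equation}
  \label{eq:size}
  |L_J| \leq |L| + \sum_{i \in J} s_i,
  \qquad\qquad
  \sum_{i=1}^m s_i \leq |O| - |L| + 2\delta|W|.
\end{equation}
The second inequality holds because $\sum_i |G_i| \leq \delta|W|$ and
$\sum_i |L \cap S_i| \geq |L| - |B| \geq |L| - \delta|W|$.

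\begin{lemma}
  \label{lem:exchange}
  Let $T$ be a compact convex set. Let $\chi(X)$ be $1$ if $X$ stabs
  $T$, and $0$ otherwise. For every partition $\mathcal{J}$ of
  $\{1, \ldots, m\}$, we have
  \[
    \sum_{J \in \mathcal{J}} \bigl( \chi(L_J) - \chi(L) \bigr) \geq
    \chi(O) - \chi(L).
  \]
  In particular, if both $L$ and $O$ stab $T$, then so does every $L_J$.
\end{lemma}

\begin{proof}
  Suppose first that $\chi(L) = 0$, so that no term of the sum is
  negative. If $\chi(O) = 1$, then by Lemma~\ref{lem:decomp}(D) some set
  $(O \cap S_i) \cup G_i$ stabs $T$. This set is contained in $L_J$, for
  the part $J$ that contains $i$. So one of the terms is $1$.

  Suppose next that $\chi(L) = 1$, and fix $p \in T \cap \conv L$.
  Consider a part $J$ with $\chi(L_J) = 0$, and a halfspace $H$ that
  contains $T$ and avoids $L_J$. Since $p \in H$, this halfspace
  contains a point of $L$. That point is not in $L_J$, so it lies in
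  $S_i$ for some $i \in J$. As $H$ avoids $G_i$, we get
  $H \cap W \subseteq S_i$. As $H$ also avoids $O \cap S_i$, it avoids
  $O$. Thus a negative term can occur only if $\chi(O) = 0$.

  It remains to show that there is at most one negative term. A second
  one would give a halfspace $H' \supseteq T$ with
  $H' \cap W \subseteq S_j$, for some $j \neq i$. Then $H'$ avoids both
  $G_i$ and $S_i$. Since $p \in H \cap H' \cap \conv W$, this
  contradicts Lemma~\ref{lem:sweep}(A).
\end{proof}

\subsection{Computing an approximate nested polytope}
\label{sec:algorithm}

\paragraph{Algorithm.}
Compute the candidate set $Z$, and set $L = Z$. If $L$ is not feasible,
then by Lemma~\ref{lem:candidates} no set is. Otherwise, try all ways of
removing at most $\beta$ points from $L$ and adding at most $\beta$
points of $Z$. If one of them gives a smaller feasible set, replace $L$
by it and repeat. If none does, output $L$.

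There are at most $|Z|$ rounds, and each takes $(n|Z|)^{O(\beta)}$ time.
The total running time is $(\beta n)^{O(\beta^2)}$.

\paragraph{Quality of approximation.}
Let $L$ be the output, and let $O$ be a smallest feasible subset of $Z$.
By Lemma~\ref{lem:exchange}, every set $L_{\{i\}}$ is feasible. The
algorithm examined this set and did not move to it, so $s_i \geq 0$ for
all $i$. By \eqref{eq:size},
$0 \leq |O| - |L| + 2\delta(|L| + |O|)$. That is,
\begin{equation}
  \label{eq:ratio}
  |L| \leq \frac{1+2\delta}{1-2\delta}\,|O|.
\end{equation}
By Lemma~\ref{lem:candidates}, $|O|$ is at most $1+\delta$ times the
optimum. With room to spare, for $\delta = \eps/20$ we have
\begin{equation}
  \label{eq:numbers}
  \frac{(1+2\delta)(1+5\delta)}{1-2\delta} \leq 1 + 11\delta \leq
  1+\eps.
\end{equation}
This proves the following.

\begin{theorem}
  \label{thm:main}
  Given a hull stabbing instance of bit length $n$ that has a feasible
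  set, and $\eps \in (0,1]$, one can compute deterministically, in
  $(n/\eps)^{O(1/\eps^6)}$ time, a feasible set whose size is at most
  $1+\eps$ times the minimum. Its coordinates are real algebraic numbers
  of degree $2^{O(1/\eps^3)}$, represented exactly.
\end{theorem}

\begin{corollary}
  \label{cor:nested}
  For full-dimensional rational convex polytopes in $\RR^3$, each of the
  following problems has a $(1+\eps)$-approximation algorithm that runs
  in $(n/\eps)^{O(1/\eps^6)}$ time.
  \begin{compactenum}[\quad(A)]
    \item Find a polytope nested between $P$ and $Q$ with the fewest
    vertices.
    \item Find a polytope nested between $P$ and $Q$ with the fewest
    facets.
    \item Find a convex polytope with the fewest vertices within
    Hausdorff distance $\mu$ of $K$. One may also require it to contain
    $K$, or to be contained in $K$.
  \end{compactenum}
\end{corollary}

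\begin{proof}
  We saw that (A) and (C) are instances of hull stabbing. For (B),
  translate so that the origin is in the interior of $P$, and let
  $A^\circ = \{y \mid \langle x,y \rangle \leq 1 \text{ for all } x \in
  A\}$ denote the polar of $A$. Polarity is a bijection between the
  polytopes nested between $P$ and $Q$, and those nested between
  $Q^\circ$ and $P^\circ$. It turns facets into vertices. So apply (A)
  to $Q^\circ \subseteq P^\circ$, and output the inequalities
  $\langle x,y \rangle \leq 1$, for $x \in L$.
\end{proof}

The optimum in (A) and (B) is an integer bounded by $n$, and it is
NP-hard to compute. So the running time cannot be polynomial in $1/\eps$
as well, unless $\mathrm{P}=\mathrm{NP}$.

\section{Extensions}
\label{sec:ext}

\subsection{Outliers and volume}

Suppose that we have a budget of vertices, and want to enclose as much
as possible. This is not a coverage problem for halfspaces, since
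enclosing a point takes several vertices acting together. Nevertheless,
Lemma~\ref{lem:exchange} applies. To stay within the budget we exchange
pockets in balanced groups, an idea used for maximum coverage by
Chaplick et al.\ \cite{CDRS18}. The grouping comes from a standard
zero-sum argument.

\begin{lemma}
  \label{lem:groups}
  A finite multiset of integers in $[-\beta,\beta]$, with sum at most
  zero, can be partitioned into groups of size at most $2\beta$, each
  with sum at most zero.
\end{lemma}

\begin{proof}
  Add copies of $1$ until the sum is zero. If there are at most $2\beta$
  terms, they form one group. Otherwise, order them by taking a negative
  term whenever the running sum is positive, and a nonnegative term
  whenever it is not. The running sum stays in
  $\{1-\beta, \ldots, \beta\}$, so two of its first $2\beta+1$ values
  are equal. This gives a group of size at most $2\beta$ with sum zero.
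  Remove it and repeat. At the end, discard the added terms.
\end{proof}

\begin{theorem}
  \label{thm:budget}
  For fixed $\eps$, the following can be done in polynomial time, given
  an integer $k \geq 1$.
  \begin{compactenum}[\quad(A)]
    \item For a hull stabbing instance with positive integer weights on
    the targets, find at most $(1+\eps)k$ points of $Q$ that stab at
    least as much weight as any $k$ points of $Q$.
    \item For a rational convex polytope $Q \subseteq \RR^3$, find at
    most $(1+\eps)k$ points of $Q$ whose convex hull has at least the
    volume of the convex hull of any $k$ points of $Q$.
  \end{compactenum}
\end{theorem}

\begin{proof}
  (A) By Carath\'eodory's theorem, we may assume that
  $k \leq 4|\Targets|$. Let $w(X)$ be the weight stabbed by $X$. By
  Lemma~\ref{lem:candidates}, some $O \subseteq Z$ with
  $|O| \leq (1+\delta)k$ stabs at least as much weight as any $k$ points
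  of $Q$. Let $k' = \lfloor (1+\eps)k \rfloor$.

  Start with $L = \emptyset$. In each round, consider all the sets of
  size at most $k'$ that arise from $L$ by removing at most $2\beta^2$
  points and adding at most $2\beta^2$ points of $Z$. Replace $L$ by the
  one that maximizes $w$.

  Suppose that $w(L) < w(O)$ at the start of a round, and take the
  pocket decomposition of $W = L \cup O$. Here $|W| \leq 4k$, and there
  are $m \leq (1+\delta)|W| \leq 8k$ pockets. By \eqref{eq:size}, the
  integer $|L| + \sum_i s_i$ is at most $(1+9\delta)k$, and hence at
  most $k'$. Apply Lemma~\ref{lem:groups} to the numbers $s_i$ together
  with $k' - |L|$ copies of $-1$, and then discard these copies. We get
  a partition $\mathcal{J}$ of $\{1, \ldots, m\}$ into parts of size at
  most $2\beta$, such that $|L_J| \leq k'$ for every
  $J \in \mathcal{J}$. So the round considers all the sets $L_J$.
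  Summing Lemma~\ref{lem:exchange} over the targets, with their weights,
  gives
  \begin{equation}
    \label{eq:gain}
    \sum_{J \in \mathcal{J}} \bigl( w(L_J) - w(L) \bigr) \geq
    w(O) - w(L).
  \end{equation}
  Hence the round multiplies the gap $w(O) - w(L)$ by at most
  $1 - 1/(8k)$. The gap is an integer, and it never grows. It is
  therefore at most zero after $O(k \log (2 + w(Z)))$ rounds.

  (B) We may assume that $k$ is at most the number of vertices of $Q$.
  For fixed $X$, the function $x \mapsto \vol \conv(X \cup \{x\})$ is
  convex. Indeed, it equals $\vol \conv X$ plus the volumes of the
  pyramids over the two-dimensional faces visible from $x$, which is a
  constant plus a sum of positive parts of affine functions. Moving one
  point at a time, we see that some optimal set $O$ consists of vertices
  of $Q$.

  Let $Z$ be the vertex set of $Q$, scaled to have integer coordinates.
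  Then $w(X) = 6 \vol \conv X$ is an integer with polynomially many
  bits, for every $X \subseteq Z$. Integrating Lemma~\ref{lem:exchange}
  over all singletons $T$ gives \eqref{eq:gain}, and the rest is as in
  (A).
\end{proof}

\subsection{Few facets inside a curved body}

In the setting of Dudley \cite{Dud74}, one wants a polytope with few
facets between $K$ and $K_\mu$. After taking polars, it is the inner
body that is curved, so there are infinitely many points to enclose. We
handle this by rounding the guards to vertices of the outer polytope.

\begin{theorem}
  Let $K \subseteq \RR^3$ be a full-dimensional rational convex
  polytope, and let $C \supseteq K$ be a tame compact convex set, such
  as $K_\mu$. There is a \textsf{PTAS} for finding a convex polytope
  $R$, with $K \subseteq R \subseteq C$, that has the fewest facets.
\end{theorem}

\begin{proof}
  Put the origin in the interior of $K$, and let $Q = K^\circ$ and
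  $D = C^\circ$. Then $Q$ is a rational polytope, and $D \subseteq Q$ is
  tame, compact and convex, with nonempty interior. Call a finite set
  $X \subseteq Q$ feasible if $D \subseteq \conv X$. As in
  Corollary~\ref{cor:nested}, we need a nearly smallest feasible set.

  Let $\mathcal{A}$ be the arrangement of all planes spanned by vertices
  of $Q$. A \emph{task} is a nonempty set $D \cap \sigma$, where
  $\sigma$ is an open three-dimensional cell of $\mathcal{A}$. There are
  polynomially many tasks, and their union is dense in $D$. For
  $\ell \leq \beta$, the statement that $\conv\{x_1, \ldots, x_\ell\}$
  contains a given task is a first-order formula with $O(\beta)$
  variables. Eliminate its quantifiers, and compute a sequence for every
  sign vector, as in Lemma~\ref{lem:reps}. In polynomial time we get a
  set $Z \subseteq Q$, such that any $\ell \leq \beta$ points of $Q$ can
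  be replaced by at most $\ell$ points of $Z$ whose convex hull contains
  the same tasks. Add the vertices of $Q$ to $Z$.

  Let $X$ be a smallest feasible set, and take its pocket decomposition.
  Choose a set $Y$ of at most $4|B|$ vertices of $Q$ with
  $B \subseteq \conv Y$. Every cell $\sigma$ lies either in $\conv Y$,
  or in a halfspace that avoids $Y$. This is because either all the
  facet planes of $\conv Y$ belong to $\mathcal{A}$, or $Y$ lies in a
  single plane of $\mathcal{A}$.

  Suppose that a task lies in a halfspace $H$ that avoids $Y$. Then $H$
  avoids $B$ and meets $\conv X$, so it meets some $S_i$. By
  Lemma~\ref{lem:sweep}(B), the task is contained in
  $\conv(S_i \cup G_i)$. Now replace every set $S_i \cup G_i$ by its
  representative in $Z$, and add $Y$. The convex hull of the result
  contains all the tasks. It is closed, so it contains $D$. Thus $Z$ has
  a feasible subset of size at most $(1+5\delta)|X|$.

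  Run the local search of Section~\ref{sec:algorithm} on $Z$. A set
  $L \subseteq Z$ is feasible if and only if $\conv L$ is
  three-dimensional and $D$ is on the inner side of each of its facet
  planes. This is decided by polynomially many tests, each involving at
  most four points of $Z$, using Theorem~\ref{thm:algebra}(A). Applying
  Lemma~\ref{lem:exchange} to every point of $D$ shows that
  \eqref{eq:ratio} still holds. The claim follows from
  \eqref{eq:numbers}.
\end{proof}

\section{Hardness in four and more dimensions}
\label{sec:hard}

In $\RR^4$ the graph of a polytope can be complete, and there are no
small separators. Covering points by halfspaces is known to be APX-hard
there \cite{CG14}. We show that the freedom to place vertices anywhere
does not help. The reduction is from vertex cover, which is NP-hard to
approximate within some constant larger than one on graphs of maximum
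degree three \cite{AK00}.

\begin{theorem}
  There is a constant $\eps_0 > 0$ such that, for every fixed
  $d \geq 4$, it is NP-hard to approximate the minimum number of
  vertices, or of facets, of a nested polytope in $\RR^d$ within a
  factor of $1+\eps_0$.
\end{theorem}

\begin{proof}
  By polarity, it is enough to consider vertices. Take a graph of
  maximum degree three, with vertices $1, \ldots, h$ and edge set $E$,
  where $|E| \geq d+1$. Let $\nu$ be the size of its smallest vertex
  cover. Set $M = h+d+1$ and $\eta = 1/(24M^3)$, and let
  $\gamma(t) = (t,t^2,\ldots,t^d)$ be the moment curve. For an edge
  $e = \{i,j\}$ with $i<j$, define
  \[
    a_e = \frac{2\gamma(i) + \gamma(j)}{3} + \eta\gamma'(i), \qquad
    b_e = \frac{\gamma(i) + 2\gamma(j)}{3} + \eta\gamma'(i), \qquad
    p_e = \frac{\gamma(i) + 3b_e}{4} = \frac{\gamma(j) + 3a_e}{4}.
  \]
  The first two coordinates show that $\gamma'(i)$ is not parallel to
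  $\gamma(j) - \gamma(i)$. Hence
  $F_e = \conv\{\gamma(i),\gamma(j),a_e,b_e\}$ is a trapezoid, and $p_e$
  is the crossing point of its diagonals. Let $A$ consist of the points
  $\gamma(h+1), \ldots, \gamma(M)$, and all the points $a_e$ and $b_e$.
  The instance is
  \[
    P = \conv\bigl( A \cup \{p_e \mid e \in E\} \bigr), \qquad
    Q = \conv\bigl( A \cup \{\gamma(1), \ldots, \gamma(h)\} \bigr).
  \]
  We have $P \subseteq Q$. Also, $P$ is full-dimensional, as it contains
  $d+1$ points of the moment curve.

  For a polynomial $g$ of degree at most $d$, let $\widehat{g}$ be the
  affine function with $\widehat{g}(\gamma(t)) = g(t)$ for all $t$. It
  satisfies $\widehat{g}(x + \eta\gamma'(i)) = \widehat{g}(x) + \eta
  g'(i)$. For $e = \{i,j\}$, let $g_e(t) = (t-i)^2(t-j)^2$. Then
  $\widehat{g}_e$ vanishes at the four corners of $F_e$, and it is at
  least one at $\gamma(t)$ for every integer $t \notin e$. Every edge
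  $f \neq e$ has an endpoint outside $e$, and $|g_e'| \leq 4M^3$ on
  $[1,M]$. So at $a_f$ and $b_f$, the function $\widehat{g}_e$ is at
  least $1/3 - 4M^3\eta > 0$.

  It follows that $F_e$ is a face of $Q$, and that
  $F_e \cap A = \{a_e,b_e\}$. It also follows that $F_e \cap F_f$ is the
  single point $\gamma(i)$ if $e \cap f = \{i\}$, and is empty if $e$
  and $f$ are disjoint. In the same way, the polynomial $(t-i)^2$ shows
  that $\gamma(i)$ is a vertex of $Q$, for $h < i \leq M$. Thus all the
  points of $A$ are vertices of $Q$.

  We claim that $\opt = |A| + \nu$. If $U$ is a vertex cover, then
  $\conv(A \cup \{\gamma(i) \mid i \in U\})$ contains every $p_e$, so it
  is nested. Conversely, let $X$ be the vertex set of a nested polytope.
  Then $A \subseteq X$, since the points of $A$ lie in $P$ and are
  vertices of $Q$. Since $F_e$ is a face of $Q$, we have
  $p_e \in \conv(X \cap F_e)$. As $p_e$ is not on the segment $a_eb_e$,
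  the set $X \setminus A$ meets every $F_e$. For any one point $x$, the
  edges $e$ with $x \in F_e$ have a common endpoint. Choosing such an
  endpoint for every $x \in X \setminus A$ gives a vertex cover. Hence
  $|X| \geq |A| + \nu$, as claimed.

  Finally, $\nu \geq |E|/3$ and $|A| = 2|E| + d + 1 \leq 3|E|$, so
  $\opt \leq 10\nu$. Subtracting $|A|$ from a $(1+\eps_0)$-approximation
  of $\opt$ therefore gives a $(1+10\eps_0)$-approximation of $\nu$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We gave a \textsf{PTAS} for the nested polytope problem in three
dimensions, and showed that higher dimensions have none unless
$\mathrm{P}=\mathrm{NP}$. The main step was to cut the optimal solution by planar
separators, as \cite{Har14} also does, and to do so before making the
problem finite. Rounding the
optimal solution one vertex at a time costs a factor of three, while
rounding it one pocket at a time costs only $1+\eps$.

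Several questions remain. Our running time is far from practical, and we
do not know whether $f(\eps)\,n^{O(1)}$ is possible. Our method does not
minimize the number of edges, nor the number of facets under the
two-sided Hausdorff distance. The most natural next target is the
approximation of nonconvex terrains \cite{AS98,BBV15}. A terrain can be
cut into small pieces in the same way, and every piece has a
representative. However, representatives that are chosen independently
may overlap, and there is no convex hull to merge them for free.

\end{document}
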